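\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{{\bf A short construction of non-extendable Gaussian Sobolev functions}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}
\vskip .1in

We give a short proof of the theorem of Bogachev, Pilipenko and Shaposhnikov
that Gaussian Sobolev functions on a convex set, $H$-open or compact, need not extend to
the whole space. The set is a double cone over an infinite-dimensional box, and the function is
a sum of positive parts of affine functions. The obstruction comes from the
Newton--Leibniz formula on circles.

\section*{Introduction and notation}

This note contains a new proof of the main result of \cite{BPS}
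(Theorem~2.4 there, announced in \cite{BSh}). That result provides, in the space $\mathbb{R}^\infty$ with
the standard Gaussian measure~$\gamma$, a convex set $K$ of positive measure such that,
for each $p\in[1,+\infty)$, some function in $W^{p,1}(K,\gamma)$ is not the restriction of a
function in $W^{p,1}(\gamma)$. The set can be taken Borel and $H$-open, and it can also be taken compact.
In Section~1 we prove an inequality on a disc. In Section~2 we derive from it both versions of the theorem,
for all~$p$, by one argument.

Bounded convex domains in $\mathbb{R}^d$ admit no such examples.
In infinite dimensions, Hino \cite{H} showed that on $H$-convex $H$-open sets
the extendable functions are dense if $p=2$.
Extension operators for balls and ellipsoids in a Hilbert space
have recently been constructed in \cite{WZZ}, \cite{WYZZZ}. The latter paper also
contains another domain without an extension operator, the real Hilbert polydisc.
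We quote this from the introduction of \cite{WYZZZ} and have not examined its proof,
so the comparison below is with~\cite{BPS}.

The geometric idea used here is due to \cite{BPS}. One works near the sharp vertices of longer and longer
rhombs, on discs where the Gaussian density is almost constant, sums a series of functions
concentrated there, and passes to planar sections. In $\mathbb{R}^d$ the same kind of obstruction is expressed by the
measure density condition, see \cite{HKT}.

The simplification lies in the choice of the functions and of the set.
In \cite{BPS} the norm of an extension is estimated by the coarea formula and a case analysis
of the perimeters of its level sets. Our functions have the form $c(x_n-b)^+$, and
for them it suffices to integrate over concentric circles. This is the classical length--area device,
familiar from the Courant--Lebesgue lemma \cite{C}. Next, in \cite{BPS} a product of rhombs is intersected with
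an auxiliary Hilbert space to make it $H$-open. Our rhombs share their short diagonal, and the $H$-open set and the
compact set are simply the open and the closed unit ball of one norm.
As with the explicit series in \cite{BPS}, no Baire category argument is needed.

Points of $\mathbb{R}^\infty$ are written as $x=(x_0,x_1,\ldots)$.
The measure $\gamma$ is the countable power of the standard Gaussian measure on~$\mathbb{R}$,
and $H=l^2$. A set is $H$-open if with each of its points $x$ it contains $x+h$ for all
$h\in H$ of sufficiently small norm. The standard Gaussian measure on the plane is denoted by~$\gamma_2$
and its density by~$\varrho$. We write $a^+=\max(a,0)$.

Let $\mathcal{F}\mathcal{C}_b^\infty$ consist of the functions $\varphi(x_0,\ldots,x_n)$ with
$\varphi\in C_b^\infty(\mathbb{R}^{n+1})$, $n\ge0$. For a convex Borel set $V$ of positive measure,
$W^{p,1}(V,\gamma)$ is the completion of $\mathcal{F}\mathcal{C}_b^\infty$ in the norm
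$$
\|f\|_{p,1,V}=\biggl(\int_V |f|^p\,d\gamma\biggr)^{1/p}+
\biggl(\int_V |\nabla f|_H^p\,d\gamma\biggr)^{1/p}.
$$
For $V=\mathbb{R}^\infty$ we write $W^{p,1}(\gamma)$ and $\|f\|_{p,1}$.
An extension of $f$ is a function equal to $f$ almost everywhere on~$V$.
For a disc $D$, the symbol $W^{1,1}(D)$ denotes the usual Sobolev class with respect to Lebesgue measure.

\section{Sobolev functions on a disc}

In the following lemma the neighborhood $G$ of the diameter may be arbitrarily thin, and
the bound does not depend on it.

\begin{lemma}\label{lem}
Let $D$ be the open disc of radius $r$ centered at $(b,0)$ in the $(s,t)$-plane, and let
$G\subset D$ be an open set containing the diameter $D\cap\{t=0\}$.
If $u\in W^{1,1}(D)$ and $u(s,t)=c(s-b)^+$ a.e. on~$G$, where $c>0$, then
$$
\frac{1}{\pi r^2}\int_D|\nabla u|\,ds\,dt\ge \frac{c}{\pi}.
$$
\end{lemma}
\begin{proof}
Let $u_\varepsilon$ be the standard mollification of $u$ on the concentric disc $D_\varepsilon$ of radius
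$r-\varepsilon$. For $\tau<r-\varepsilon$, the circle of radius $\tau$ about $(b,0)$ consists of two arcs joining
$(b-\tau,0)$ to $(b+\tau,0)$. Applying the Newton--Leibniz formula on both arcs and integrating in~$\tau$, we get
$$
2\int_0^{r-\varepsilon}|u_\varepsilon(b+\tau,0)-u_\varepsilon(b-\tau,0)|\,d\tau
\le\int_{D_\varepsilon}|\nabla u_\varepsilon|\,ds\,dt\le\int_D|\nabla u|\,ds\,dt.
$$
For each $\tau\in(0,r)$ the points $(b\pm\tau,0)$ lie in~$G$, so the integrand on the left tends
to $c\tau$ as $\varepsilon\to0$. By Fatou's theorem the right-hand side is at least~$cr^2$.
\end{proof}

\section{A non-extendable function on a double cone}

Set
$$
q(x)=|x_0|+\sup_{n\ge1}2^{-n}|x_n|,\qquad K=\{q<1\},\qquad \overline{K}=\{q\le1\}.
$$

\begin{theorem}\label{thm}
The set $K$ is convex, Borel, $H$-open and of positive $\gamma$-measure, and the set
$\overline{K}\supset K$ is convex and compact. For every $p\in[1,+\infty)$ there is
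$f\in W^{p,1}(\overline{K},\gamma)$ such that no function in $W^{p,1}(\gamma)$ equals $f$ a.e. on~$K$.
Thus neither $f$ nor its restriction $f|_K\in W^{p,1}(K,\gamma)$ has an extension in $W^{p,1}(\gamma)$.
\end{theorem}
\begin{proof}
{\it The sets.}
The function $q$ is a supremum of continuous seminorms. Hence both sets are convex and Borel, and
$\overline{K}$ is a closed subset of the compact set $\prod_{n\ge0}[-2^n,2^n]$.
The inequality $q(x+h)\le q(x)+2|h|_H$ shows that $K$ is $H$-open. Let
$$
Q=\{x\colon\ |x_k|\le2^{k-1}\ \hbox{for all } k\ge1\}.
$$
Then $\gamma(Q)$ is a product of positive factors which, by Chebyshev's inequality,
differ from $1$ by at most $4^{1-k}$. So $\gamma(Q)>0$. Since $K\supset Q\cap\{|x_0|<1/2\}$, also $\gamma(K)>0$.

{\it The function.}
For $n\ge1$ let $r_n=2^{-n-2}$ and $b_n=2^n-r_n$, and let $D_n$ be the open disc of radius $r_n$
centered at $(b_n,0)$. On $D_n$ the function $s^2+t^2$ varies by $4b_nr_n<1$, whence
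\begin{equation}\label{e1}
\sup_{D_n}\varrho\le2\inf_{D_n}\varrho .
\end{equation}
Put
$$
f=\sum_{n=1}^\infty f_n,\qquad f_n(x)=c_n(x_n-b_n)^+,\qquad c_n=\gamma_2(D_n)^{-1/p}.
$$
Each $f_n$ is a Lipschitz function of one coordinate, hence belongs to $W^{p,1}(\overline{K},\gamma)$.
If $x\in\overline{K}$ and $x_n\ge b_n$, then $(x_n,x_0)$ lies in the triangle $T_n$ with vertices
$(b_n+r_n,0)$ and $(b_n,\pm2^{-n}r_n)$. This triangle has area $2^{-n}r_n^2$ and lies in the closure of~$D_n$,
so $\gamma_2(T_n)\le2^{-n}\gamma_2(D_n)$ by~(\ref{e1}). Since $f_n$ and $|\nabla f_n|_H$
do not exceed $c_n$ on $\overline{K}$ and vanish for $x_n<b_n$, we have
$$
\|f_n\|_{p,1,\overline{K}}\le2c_n\gamma_2(T_n)^{1/p}\le2\cdot2^{-n/p}.
$$
Therefore, $f\in W^{p,1}(\overline{K},\gamma)$.

{\it Absence of extensions.}
Suppose that $g\in W^{p,1}(\gamma)$ and $g=f$ a.e. on~$K$. Fix $n\ge1$ and write $x=(z,y)$,
where $z=(s,t)=(x_n,x_0)$ and $y$ consists of the other coordinates. The set
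$$
Y_n=\{y\colon\ |x_k|\le2^{k-1}\ \hbox{for all } k\ne0,n\}
$$
has measure at least $\gamma(Q)$, and the open set
$$
G_n=\{(s,t)\in D_n\colon\ 2^{-n}s+|t|<1\}
$$
contains $D_n\cap\{t=0\}$. For $z\in G_n$ and $y\in Y_n$ we have $(z,y)\in K$, because $|t|<1/2$, and
$f(z,y)=c_n(s-b_n)^+$, because $b_k>2^{k-1}$ for all~$k$.

Take $g_j\in\mathcal{F}\mathcal{C}_b^\infty$ with $\sum_j\|g_j-g\|_{p,1}^p<\infty$.
By Fubini's theorem, for almost every $y$ we have
$g_j(\cdot,y)\to g(\cdot,y)$ and $\nabla_zg_j(\cdot,y)\to\nabla_zg(\cdot,y)$ in $L^p(\gamma_2)$,
so $g(\cdot,y)$ belongs to $W^{1,1}(D_n)$ and has gradient $\nabla_zg(\cdot,y)$.
Thus Lemma~\ref{lem} applies to $g(\cdot,y)$ for almost every $y\in Y_n$.
Together with (\ref{e1}) and Jensen's inequality it gives
\begin{align*}
\int_{D_n}|\nabla g(z,y)|_H^p\,\gamma_2(dz)
&\ge\frac{\gamma_2(D_n)}{2}\cdot\frac{1}{\pi r_n^2}\int_{D_n}|\nabla_zg(z,y)|^p\,dz\\
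&\ge\frac{\gamma_2(D_n)}{2}\Bigl(\frac{c_n}{\pi}\Bigr)^p=\frac{1}{2\pi^p}.
\end{align*}
Integrating over $Y_n$, we obtain for the set $A_n=\{z\in D_n,\ y\in Y_n\}$ the estimate
$$
\int_{A_n}|\nabla g|_H^p\,d\gamma\ge\frac{\gamma(Q)}{2\pi^p}.
$$
The sets $A_n$ are pairwise disjoint, since for $x\in A_n$ the only index $k\ge1$ with
$|x_k|>2^{k-1}$ is $k=n$. Summing over $n$, we find that $|\nabla g|_H\notin L^p(\gamma)$,
a contradiction.
\end{proof}

\begin{remark}
{\rm
The Hilbert space version of the example in \cite{BPS} follows as well.
The Hilbert space $L$ of sequences with $\|x\|_L^2=\sum_{n\ge0}4^{-n}x_n^2<\infty$ has full measure, and
$q(x)\le2\|x\|_L$. Hence $K\cap L$ is convex and open in~$L$, and it differs from $K$ by a set of measure zero.
}\end{remark}

\begin{remark}
{\rm
The function $f$ is convex, and for $p>2$ it can be made continuous and bounded on~$\overline{K}$.
Indeed, the proof works for any radii $r_n\in(0,2^{-n-2}]$, and on $\overline{K}$ we have
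$$
0\le f_n\le c_nr_n\le\bigl(\pi\varrho(2^n,0)\bigr)^{-1/p}r_n^{1-2/p},
$$
which is less than $2^{-n}$ if $r_n$ is small enough.
}\end{remark}

As in \cite{BPS}, the sets do not depend on~$p$, while the function does. The question raised there
about a function lying in all the classes $W^{p,1}(K,\gamma)$ and having no extension in $W^{1,1}(\gamma)$
is not addressed here.

\end{document}
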